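\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\Avg}{\operatorname{Avg}}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\TE}{\textbf{TE}}

\title{Incentivizing Exploration with Returning Agents\\ and Arbitrary Value of Money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the model of Frazier et al., a principal with discount factor $\gamma$ pays myopic agents to explore a multi-armed bandit. Han, Kempe and Qiang let the agents differ in their utility for money. Under a semi-regularity condition, they showed that the optimal worst-case approximation ratio is $1-p^*\gamma$, where $p^*$ does not depend on the bandit. They asked what happens without this condition, and what happens when agents return and act strategically.

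We answer both questions. Let $\beta$ be the agents' effective discount factor. We show that the optimal ratio is
\[
1-p^*\cdot\frac{\gamma-\beta}{1-\beta}
\]
for every prior and every signaling scheme, when the agents share the principal's discount factor and return with any fixed probability. Return probability zero gives the theorem of Han et al.\ without its technical conditions. The same formula holds for a single long-lived agent who has a known value of money and is less patient than the principal. The upper bounds apply to arbitrary dynamic contracts.

When agents are heterogeneous, returning and impatient all at once, the formula can fail. It becomes a valid guarantee again if $p^*$ is replaced by $2p^*-(p^*)^2$, and no smaller function of $p^*$ suffices.
\end{abstract}

\section{Introduction}

A platform that learns from its users needs some of them to try options that do not currently look best. Frazier, Kempe, Kleinberg and Kleinberg \cite{FKKK} measured the cost of paying for such trials. In their model, a principal offers payments to agents, who pull the arms of a Bayesian multi-armed bandit (MAB). She wants to maximize $R-\lambda C$, where $R$ and $C$ are the expected total reward and payment, both discounted by $\gamma$. The benchmark is the reward $\opt_\gamma$ that she could obtain by choosing the arms herself.

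Han, Kempe and Qiang \cite{HKQ} observed that the same payment does not move all people equally. They gave each agent a random concave \emph{money utility function} $\mu$, about which the principal sees only a signal. In the worst case, what matters about $\mu$ is its \emph{conversion ratio} $r=\lim_{c\to\infty}\mu(c)/c$. Their main theorem identifies the best possible approximation ratio as $1-p^*\gamma$, with $p^*$ the value of a convex program.

That theorem has two limitations, both of which are posed as open problems in \cite{HKQ}. First, every posterior distribution of $r$ must be \emph{semi-regular}, a condition that can fail with just two kinds of agents. Second, each agent pulls only one arm. An agent who comes back benefits from his own exploration, which helps the principal. However, he can also steer what she learns, about the arms and about himself, in order to raise his future payments. As a concrete model, Han et al.\ proposed a single agent with a discount factor $\gamma'<\gamma$.

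We study a model that contains all of these settings. After each round, the current agent returns for the next round with probability $\delta\in[0,1]$. Otherwise, he is replaced by a new agent with an independent $\mu$ and signal. Agents discount the future by $\gamma'\in[0,\gamma]$. The model of \cite{HKQ} is the case $\delta=0$, and the single-agent model is the case $\delta=1$.

\subsection*{Our Results}

Fix $\gamma\in(0,1)$ and $\lambda>0$, and let $\alpha^*$ be the optimal worst-case ratio of $R-\lambda C$ to $\opt_\gamma$. Our results are stated in terms of two numbers. The first measures how much foresight the agents lack:
\[
\Gamma=\frac{\gamma-\beta}{1-\beta},\qquad\text{where }\beta=\delta\gamma'.
\]
The second measures how hard they are to motivate. A \emph{price rule} is a randomized map from signals to prices $k\in[0,\infty)$. Its \emph{acceptance probability} is $x=\Pr[rk\ge1]$, and its \emph{cost} is $K=\E[k\cdot\ind{rk\ge1}]$. We set
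\begin{equation}\label{eq:pstar}
p^*=\min\{1-x:\ \text{price rules with }\lambda K\le 1-x\}.
\end{equation}
Under the conditions of \cite{HKQ}, this is the value of their convex program.

\begin{theorem}\label{thm:main}
Suppose that $\delta=0$ or $\gamma'=\gamma$. For every prior over money utility functions and every signaling scheme,
\[
\alpha^*=1-p^*\Gamma .
\]
\end{theorem}

For $\delta=0$ we have $\Gamma=\gamma$. This gives the main theorem of \cite{HKQ} without semi-regularity, continuity assumptions, or restrictions on the signal space. For $\gamma'=\gamma$ we have $\Gamma=\E[\gamma^L]$, where $L$ is the number of pulls an agent makes.

The next theorem settles the single-agent model with a known value of money.

\begin{theorem}\label{thm:single}
Suppose that all agents have the same conversion ratio $r$. For all $\delta\in[0,1]$ and $\gamma'\in[0,\gamma]$, we have $\alpha^*=1-p^*\Gamma$, where $p^*=\lambda/(\lambda+r)$. In particular, for a single agent,
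\[
\alpha^*=1-\frac{\lambda}{\lambda+r}\cdot\frac{\gamma-\gamma'}{1-\gamma'} .
\]
\end{theorem}

It is natural to conjecture that $\alpha^*=1-p^*\Gamma$ always. We disprove this, and find the best coefficient that can take the place of $p^*$.

\begin{theorem}\label{thm:general}
For all $\delta\in[0,1]$ and $\gamma'\in[0,\gamma]$, every prior, and every signaling scheme,
\[
\alpha^*\ge 1-\bigl(2p^*-(p^*)^2\bigr)\Gamma .
\]
Conversely, let $\delta=1$, and fix $\gamma'<1$ and $p\in(0,1)$. There is a two-point prior with $p^*=p$ for which $\alpha^*\to1-(2p-p^2)$ as $\gamma\to1$ (and hence $\Gamma\to 1$).
\end{theorem}

Finally, we obtain the tradeoff between budget and reward.

\begin{theorem}\label{thm:budget}
In the settings of Theorems~\ref{thm:main} and~\ref{thm:single}, let $b>0$. The optimal worst-case value of $R/\opt_\gamma$ subject to $C\le b\cdot\opt_\gamma$ is
$\inf_{\lambda>0}\{1-p^*(\lambda)\Gamma+\lambda b\}$.
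For a common conversion ratio $r$, this equals $1-\max\{0,\sqrt\Gamma-\sqrt{rb}\}^2$.
\end{theorem}

The lower bounds (policies) are proved in Section~\ref{sec:lower}. The principal quotes a price to each arriving agent. At this price, she compensates him for following the optimal policy for an intermediate discount factor $\eta$. The analyses of \cite{FKKK,HKQ} couple two executions and ignore what unpaid pulls reveal. A returning agent values that information, so we use a potential function instead, built from the optimal values for the discount factors $\eta$ and $\beta$.

The upper bounds are proved in Section~\ref{sec:upper}. On Diamonds-in-the-Rough instances, we reduce any contract with an agent to a one-time purchase from a seller with a private cost. Section~\ref{sec:both} gives the instances for Theorem~\ref{thm:general}, and Section~\ref{sec:budget} proves Theorem~\ref{thm:budget}.

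The price rule and $\eta$ do not depend on the MAB instance. With finitely many conversion ratios and signals, only the prices $0$ and $1/r$ are useful, so \eqref{eq:pstar} is a linear program. To run the policy, one needs the Gittins indices for $\eta$ \cite{GJ} and values of $\opt_\beta$. Whittle's formula \cite{Whittle} reduces the latter to single-arm problems as well.

\subsection*{Related Work}

The closest works are \cite{FKKK} and \cite{HKQ}. From \cite{FKKK} we take time expansion, the idea of balancing payments against myopic rewards, the Diamonds-in-the-Rough instances, and Lemma~\ref{lem:fkkk}. Their budget--reward tradeoff is the case $\delta=0$, $r=1$ of Theorem~\ref{thm:budget}. From \cite{HKQ} we take signal-dependent prices, the constraint in \eqref{eq:pstar}, and the idea of scaling up rewards until only conversion ratios matter. We know of no earlier solution to either of their two open problems.

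Later work on paying for exploration has mostly studied regret, for example with heterogeneous preferences over arms \cite{CFK} or with agents who follow empirical means \cite{WH}. Another line of work replaces money by control over information \cite{KMP,MSS}. Slivkins \cite[Chapter 11]{Slivkins} surveys the area.

Randomizing between two prices is the ironing of Myerson \cite{Myerson}. Lemma~\ref{lem:screen} is an approximate version of the classical optimality of posted prices \cite{Myerson,RZ}. Compensating an agent for the suboptimality of an action is standard in policy teaching and reward shaping \cite{ZP,BMMT}. The gain from rewarding an impatient party early is familiar from repeated games \cite{LP}. Algorithms for contracts in Markov decision processes appear in \cite{Bollini,Wu}. They optimize for a given instance, whereas we ask for the worst-case loss against $\opt_\gamma$.

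\section{Preliminaries}

\subsection{Multi-armed Bandits}

An instance has finitely many arms. Each is an independent Markov chain that moves only when pulled. Let $S$ be the vector of states, and $m_i(S)\ge0$ the expected reward of arm $i$, which depends only on that arm's state. For a function $f$ of $S$, let $P_if(S)$ be its expectation after one pull of arm $i$, and let $\Delta_if=P_if-f$. As in \cite{FKKK,HKQ}, rewards are martingales, so $P_im_j=m_j$ for all $i,j$. Thus $Z=\sum_im_i$ is a martingale however the arms are chosen. All functions of the state used below are bounded by a constant times $Z$.

A \emph{play} is an adaptively chosen sequence of arms $i_0,i_1,\dots$, with states $S_0,S_1,\dots$. For a per-round quantity $X_t$ and $\theta\in[0,1)$, we write
\[
\av{X}{\theta}=(1-\theta)\,\E\sum_{t\ge0}\theta^tX_t,\qquad h_\theta=\frac{\theta}{1-\theta}.
\]
Inside the brackets, $m$ means $m_{i_t}(S_t)$, $\Delta f$ means $\Delta_{i_t}f(S_t)$, and so on. Since $(1-\theta)(f-h_\theta\Delta_if)=f-\theta P_if$, a telescoping sum shows that every play satisfies
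\begin{equation}\label{eq:tel}
\av{f-h_\theta\Delta f}{\theta}=f(S_0).
\end{equation}

Let $u_\theta(S)=(1-\theta)\opt_\theta(S)$ be the largest value of $\av{m}{\theta}$ over plays starting at $S$. Then $0\le u_\theta\le Z$, and the Bellman equation reads
\begin{equation}\label{eq:bellman}
u_\theta=\max_i\,(m_i+h_\theta\Delta_iu_\theta).
\end{equation}
We need two facts about $u_\theta$. The first is the standard fact that information does not hurt; Appendix~\ref{app} contains a proof.

\begin{lemma}\label{lem:info}
$\Delta_iu_\theta\ge0$ for every arm $i$ and every $\theta\in[0,1)$.
\end{lemma}

\begin{lemma}[Theorem 1.2 of \cite{FKKK}]\label{lem:fkkk}
For $0\le\theta\le\gamma<1$, we have $\opt_\theta\ge\frac{(1-\gamma)^2}{(1-\theta)^2}\opt_\gamma$. Equivalently, $u_\theta\ge\frac{1-\gamma}{1-\theta}\,u_\gamma$.
\end{lemma}

\subsection{Selfish Agents and Signals}

Each agent has a nondecreasing concave function $\mu:[0,\infty)\to[0,\infty)$ with $\mu(0)=0$, and a signal $s$ from an arbitrary measurable space. The pairs $(\mu,s)$ are i.i.d.\ across agents and independent of the arms. Their known law is specified by the prior and the signaling scheme. By concavity, $\mu(c)-rc$ is nonnegative and nondecreasing in $c$.

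The consecutive rounds played by one agent form his \emph{visit}. Its length $L$ satisfies $\Pr[L>t]=\delta^t$, is independent of everything else, and is not known to anyone in advance. With time counted from his arrival, the agent maximizes
\[
\E\sum_{t<L}(\gamma')^t\bigl(m_{i_t}(S_t)+\mu(c_t)\bigr),
\]
where $c_t\ge0$ is his payment in round $t$. Only the agent knows $\mu$. The signal and the rest of the history are public.

\subsection{Policies and Approximation Framework}

The principal commits to a \emph{policy}. It may solicit messages from the agents, randomize, and make nonnegative payments to the current agent that depend on the whole public history. The agent is always free to pull any arm. As in \cite{HKQ}, ties are resolved in the principal's favor. Formally, a policy also specifies the agents' strategies, which must be optimal for them from every round of their visits onward.

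The principal's objective satisfies $(1-\gamma)(R-\lambda C)=\av{m-\lambda c}{\gamma}$. Policies with $C=\infty$ can be disregarded.

\begin{definition}
The \emph{optimal approximation ratio} is $\alpha^*=\inf\sup\,(R-\lambda C)/\opt_\gamma$. The infimum is over instances with $\opt_\gamma>0$, and the supremum is over policies for the instance.
\end{definition}

\subsection{Visits and Gaps}

We regard each visit as an infinite play, namely the one that would unfold if the agent never left. He discounts this play by $\beta=\delta\gamma'$, and the principal discounts it by
\[
\zeta=\delta\gamma\in[\beta,\gamma].
\]
The hypothesis of Theorem~\ref{thm:main} says exactly that $\beta=\zeta$. Brackets for a visit are conditional on the earlier history and on $(\mu,s)$.

Let $T_j$ be the arrival time of the $j$-th agent, or $\infty$ if there is none. For a quantity $Q$ that takes the value $Q_j$ on visit $j$, let $\Avg[Q]=\frac{1-\gamma}{1-\zeta}\,\E\sum_j\gamma^{T_j}Q_j$. Grouping the rounds by visit gives
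\begin{equation}\label{eq:visits}
\av{X}{\gamma}=\Avg\bigl[\av{X}{\zeta}\bigr],
\end{equation}
where the left side refers to the whole game. Taking $X=1$ shows that $\Avg[1]=1$.

The \emph{gap} of arm $i$ is what an unpaid agent loses by pulling it once:
\[
g_i=u_\beta-m_i-h_\beta\Delta_iu_\beta .
\]
By \eqref{eq:bellman} and Lemma~\ref{lem:info}, $0\le g_i\le Z$, and in every state some arm has gap zero.

\begin{lemma}\label{lem:gap}
\begin{enumerate}
\item[(a)] For $\theta\ge\beta$, every play satisfies $\av{m}{\theta}\ge u_\beta(S_0)-\av{g}{\theta}$, with equality for $\theta=\beta$. In particular, $u_\theta\ge u_\beta$, and each agent maximizes $\av{\mu(c)-g}{\beta}$.
\item[(b)] Under every policy, every visit satisfies $\av{g}{\zeta}\le\av{\mu(c)}{\zeta}\le\mu(\av{c}{\zeta})$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:info}, $m_i+g_i=u_\beta-h_\beta\Delta_iu_\beta\ge u_\beta-h_\theta\Delta_iu_\beta$. Now \eqref{eq:tel} gives (a).

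From any round $j$ of his visit, the agent could switch to arms of gap zero. Hence
\[
\E\sum_{t\ge j}\beta^{t-j}g_{i_t}(S_t)\le\E\sum_{t\ge j}\beta^{t-j}\mu(c_t).
\]
Add these inequalities with the nonnegative weights $w_0=1$ and $w_j=(\zeta-\beta)\zeta^{j-1}$ for $j\ge1$. Since $\sum_{j\le t}w_j\beta^{t-j}=\zeta^t$, we obtain the first inequality of (b). The second is Jensen's inequality.
\end{proof}

\subsection{Price Rules}

Let $G_s(k)=\Pr[rk\ge1\mid s]$ be the conditional distribution function of $1/r\in(0,\infty]$. Define
\[
\Pi_s(\sigma)=\max_{0\le k\le\sigma/\lambda}(\sigma-\lambda k)\,G_s(k),\qquad \Pi(\sigma)=\E[\Pi_s(\sigma)].
\]
This is the best profit from posting a price for a task that is worth $\sigma$ to the principal and costs a linear agent one unit of utility. The following duality, proved in Appendix~\ref{app}, links our lower and upper bounds.

\begin{lemma}\label{lem:dual}
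The minimum in \eqref{eq:pstar} is attained by a rule with at most two nonzero prices per signal, and
\[
p^*=\sup_{\sigma>0}\frac{\sigma-\Pi(\sigma)}{1+\sigma}.
\]
\end{lemma}

For constant $r$, we have $\Pi(\sigma)=(\sigma-\lambda/r)^+$, and so $p^*=\lambda/(\lambda+r)$. Also, a rule for a garbled signal can be simulated from the original signal, so garbling cannot decrease $p^*$. Theorem~\ref{thm:main} therefore extends the garbling theorem of \cite{HKQ} to all priors.

To compare \eqref{eq:pstar} with the program of \cite{HKQ}, let $F_s$ be the posterior distribution function of $r$, and $F_s^{-1}(q)=\sup\{z:F_s(z)\le q\}$. That program chooses a refusal probability $q$ for each signal, at cost $(1-q)/F_s^{-1}(q)$. This choice is realized by mixing the prices $1/F_s^{-1}(q)$ and $0$. Conversely, any fixed price that is refused with probability $q$ costs at least this much. Semi-regularity means that this cost is convex in $q$, and then the two values agree by Jensen's inequality.

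Without semi-regularity, they can differ. Let $r$ be uniform on $\{\lambda,4\lambda\}$, with no signal. The program of \cite{HKQ} has value $1/2$. However, $\Pi(\sigma)=\max\{0,\frac12(\sigma-\frac14),\sigma-1\}$, which gives $p^*=4/11$.

\section{Lower bound: Time Expansion by Visits}\label{sec:lower}

Fix a price rule with acceptance probability $1-p$ and cost $K\le p/\lambda$. Define $\eta\in[\beta,\gamma]$ by
\[
h_\eta=p\,h_\beta+(1-p)\,h_\gamma .
\]
Since $1+h_\theta=1/(1-\theta)$, we have $\frac{1-\gamma}{1-\beta}=1-\Gamma$ and $\frac{1-\gamma}{1-\eta}=1-p\Gamma$. Lemma~\ref{lem:fkkk} thus gives
\begin{equation}\label{eq:compare}
u_\beta\ge(1-\Gamma)u_\gamma,\qquad u_\eta\ge(1-p\Gamma)u_\gamma .
\end{equation}
The \emph{target arm} $i^*$ of a state is the first arm attaining the maximum in \eqref{eq:bellman} for $\theta=\eta$.

\begin{definition}
The policy \TE\ draws a price $k$ from the price rule whenever an agent arrives. In each round of his visit, it offers him $k\cdot g_{i^*}$ for pulling the target arm. Once he has pulled any other arm, it never pays him again.
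\end{definition}

For an agent with $rk\ge1$, it is optimal to pull the target arm throughout. Doing so gives him $\mu(c)-g\ge0$ in every round. Any other strategy gives him the same terms before its first deviation, and nonpositive terms from then on.

To analyze \TE, we define the following potential for each $\theta\in[\beta,\gamma]$:
\[
\Phi_\theta=(1-a_\theta)\,u_\eta+a_\theta\,u_\beta,\qquad
a_\theta=\frac{p\,(h_\theta-h_\beta)}{(1-p)h_\gamma+p\,h_\theta}\in[0,p].
\]
Here $0/0$ is read as $0$. The weights are chosen so that, in the key lemma below, the agent's and the principal's gains from information add up to the Bellman equation for $\eta$.

\begin{lemma}\label{lem:key}
Let $p\in[0,1]$ and $\theta\in[\beta,\gamma]$. The play that always pulls the target arm satisfies
\[
(1-p)\,\av{m+(h_\gamma-h_\theta)\Delta\Phi_\theta}{\theta}-p\,\av{g}{\theta}\ \ge\ \Phi_\theta(S_0)-p\,u_\beta(S_0).
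\]
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_\theta$. The denominator of $a_\theta$ equals both $h_\eta+p(h_\theta-h_\beta)$ and $(1-p)(h_\gamma-h_\theta)+h_\theta$. Multiplying $\Phi$ by it gives
\[
(1-p)(h_\gamma-h_\theta)\Phi=h_\eta u_\eta+p(h_\theta-h_\beta)u_\beta-h_\theta\Phi .
\]
We use this identity and the definition of the gap. At the target arm of any state,
\begin{align*}
(1-p)\bigl(m+(h_\gamma-h_\theta)\Delta\Phi\bigr)-p\,g
&=(m+h_\eta\Delta u_\eta)-h_\theta\Delta\Phi-p\,(u_\beta-h_\theta\Delta u_\beta)\\
&=u_\eta-h_\theta\Delta\Phi-p\,(u_\beta-h_\theta\Delta u_\beta)\\
&\ge(\Phi-h_\theta\Delta\Phi)-p\,(u_\beta-h_\theta\Delta u_\beta).
\end{align*}
The last step holds because $u_\eta\ge u_\beta$, by Lemma~\ref{lem:gap}(a). Now apply \eqref{eq:tel} to $\Phi$ and to $u_\beta$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $a=a_\zeta$, computed for $p=p^*$. For all parameters, priors and signaling schemes,
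\[
\alpha^*\ge1-\bigl(p^*+a(1-p^*)\bigr)\Gamma .
\]
If the functions $\mu$ are linear or $\delta=0$, some policy achieves at least this ratio on every instance.
\end{theorem}

\begin{proof}
Write $\Phi=\Phi_\zeta$. Consider a visit that starts in state $S$, with brackets also conditional on the price $k$. Let
\[
J=\av{m-\lambda c+(h_\gamma-h_\zeta)\Delta\Phi}{\zeta}.
\]
If $rk\ge1$, the visit is the play of Lemma~\ref{lem:key}, whose law does not depend on $(\mu,s,k)$, and $\av{c}{\zeta}=k\av{g}{\zeta}$. Since $\lambda K\le p$, that lemma gives
\begin{equation}\label{eq:accept}
\E[J\cdot\ind{rk\ge1}]\ge\Phi(S)-p\,u_\beta(S).
\end{equation}
The event $rk<1$ has probability $p$. On it, we still have $\av{c}{\zeta}\le k\av{g}{\zeta}$, so Lemmas~\ref{lem:info} and~\ref{lem:gap}(a) give
\begin{equation}\label{eq:refuse}
J\ge u_\beta(S)-(1+\lambda k)\av{g}{\zeta}.
\end{equation}
Let $e=\ind{rk<1}(1+\lambda k)\av{g}{\zeta}$. Together, these bounds say that $\E[J+e]\ge\Phi(S)$. By \eqref{eq:tel}, $\Phi(S)=\av{\Phi-h_\zeta\Delta\Phi}{\zeta}$. Rearranging,
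\[
\E\bigl[\av{m-\lambda c}{\zeta}+e\bigr]\ge\E\bigl[\av{\Phi-h_\gamma\Delta\Phi}{\zeta}\bigr].
\]
We average over the visits by \eqref{eq:visits}, and then use \eqref{eq:tel} and \eqref{eq:compare}. With $S_0$ the initial state of the game,
\begin{equation}\label{eq:total}
\av{m-\lambda c}{\gamma}+\Avg[e]\ \ge\ \Phi(S_0)\ \ge\ \Bigl(1-\bigl(p+a_\zeta(1-p)\bigr)\Gamma\Bigr)u_\gamma(S_0).
\end{equation}
It remains to control $e$. We start from an optimal price rule, so that $p=p^*$.

\emph{Linear utilities.} By Lemma~\ref{lem:gap}(b), $\av{g}{\zeta}\le rk\av{g}{\zeta}$. Hence $e=0$.

\emph{Concave utilities with $\delta=0$.} We thin the offers, as in \cite{HKQ}. Given $s$, $k$ and the state, the event $\mu(kg_{i^*})\ge g_{i^*}$ has some probability $G'\ge G_s(k)$. Make the offer only with probability $G_s(k)/G'$, and never if $G'=0$. An offer is then made and accepted with probability exactly $1-p$, and the expected payment is $Kg_{i^*}$. Otherwise, the agent pulls an arm of gap zero and is not paid. With these two events in place of $rk\ge1$ and $rk<1$, the argument above applies with $e=0$.

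\emph{Concave utilities in general.} Now an agent with $rk<1$ might accept some small payments and then quit. We use lotteries to make this negligible. First, replace all prices above a large cap by $0$. This does not increase $K$, and it increases $p$ by an arbitrarily small amount. The bound \eqref{eq:total} is continuous in $p$, so we may assume that $k$ is bounded.

Next, instead of $kg_{i^*}$, pay $kg_{i^*}/\omega$ with a small probability $\omega$, tossing the coin after the pull. The expected payment is unchanged, and its expected utility is $\omega\mu(kg_{i^*}/\omega)\ge rkg_{i^*}$. So agents with $rk\ge1$ still comply, and \eqref{eq:total} still holds. For $rk<1$, Lemma~\ref{lem:gap}(b) and Jensen's inequality give
\[
\av{g}{\zeta}\le\omega\,\mu\bigl(k\av{g}{\zeta}/\omega\bigr).
\]
Thus $\av{g}{\zeta}\le\omega M$, where $M=\sup\{z:\mu(kz)\ge z\}$ is finite and depends only on $(\mu,k)$. We also have $\av{g}{\zeta}\le Z(S)$, and $\Avg[Z(S)]=Z(S_0)$ by \eqref{eq:visits}. Since $(\mu,k)$ is independent of the earlier history, Jensen's inequality yields
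\[
\Avg[e]\le\E\bigl[\ind{rk<1}(1+\lambda k)\min\{\omega M,Z(S_0)\}\bigr].
\]
By bounded convergence, this tends to $0$ as $\omega\to0$.
\end{proof}

If $\beta=\zeta$, then $a=0$, which proves the lower bound in Theorem~\ref{thm:main}. In general $a\le p^*$, which proves the first part of Theorem~\ref{thm:general}. For Theorem~\ref{thm:single}, we pay every agent.

\begin{theorem}\label{thm:lowersingle}
If all agents have conversion ratio $r$, some policy achieves ratio at least $1-\frac{\lambda}{\lambda+r}\Gamma$ on every instance.
\end{theorem}

\begin{proof}
If $r=0$, pay nothing, and use Lemma~\ref{lem:gap}(a) and \eqref{eq:compare}. Otherwise, define $\eta$ from $p=\lambda/(\lambda+r)<1$, and run \TE\ with the price $k=1/r$ for everyone. The target arm is then pulled in every round of the game, and $\lambda c=\frac{p}{1-p}\,g$. Lemma~\ref{lem:key} with $\theta=\gamma$ gives
\[
(1-p)\av{m-\lambda c}{\gamma}\ge\Phi_\gamma(S_0)-p\,u_\beta(S_0)\ge(1-p)\,u_\eta(S_0),
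\]
because $a_\gamma\le p$ and $u_\eta\ge u_\beta$. The claim follows from \eqref{eq:compare}.
\end{proof}

\section{Upper bound: Diamonds in the Rough}\label{sec:upper}

We first show that when the stakes are large, no contract buys effort noticeably more cheaply than a posted price. This step does not depend on the instance.

\begin{lemma}\label{lem:screen}
Suppose that $\beta=\zeta$ or that $r$ is constant. Fix $\sigma,\epsilon>0$. For all sufficiently large $A$, the following holds for every instance, policy and visit. With $X=\av{g}{\zeta}/A$ and $Y=\av{c}{\zeta}/A$,
\[
\E_{\mu,s}\bigl[\sigma\min\{1,X\}-\lambda Y\bigr]\le\Pi(\sigma)+(\lambda+1)\epsilon .
\]
\end{lemma}

\begin{proof}
Let $W=\sigma\min\{1,X\}-\lambda Y$ and $\bar k=\sigma/\lambda$. We always have $W\le\sigma$, and $W<0$ if $Y>\bar k$. Define $\xi=\mu(A\bar k)/A-r\bar k\ge0$. For each $\mu$, this tends to $0$ as $A\to\infty$. Since $\mu(c)-rc$ is nondecreasing, Jensen's inequality gives
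\begin{equation}\label{eq:almostlinear}
\av{\mu(c)}{\zeta}/A\le rY+\xi\qquad\text{whenever }Y\le\bar k .
\end{equation}

\emph{Constant $r$.} If $Y\le\bar k$, then $X\le rY+\xi$ by Lemma~\ref{lem:gap}(b) and \eqref{eq:almostlinear}. Hence, in all cases, $W\le(\sigma-\lambda/r)^++\sigma\min\{1,\xi\}$. The first term is $\Pi(\sigma)$, and the expectation of the second tends to $0$.

\emph{The case $\beta=\zeta$.} Fix the earlier history and the signal $s$. Each strategy available to the agent determines a pair $(X',Y')$, which does not depend on $\mu$. Let $\mathcal M$ consist of $(0,0)$ and all such pairs with $Y'\le\bar k$. For $z\ge0$, let
\[
V(z)=\sup_{(X',Y')\in\mathcal M}(Y'-zX').
\]
This function is convex and nonincreasing, with values in $[0,\bar k]$. Let $V'_-$ be its left derivative. Set $\tau(z)=1$ for $z\le\epsilon$, and $\tau(z)=\min\{1,-V'_-(z-\epsilon)\}$ for $z>\epsilon$. Then $\tau$ is nonincreasing and left-continuous, and it tends to $0$. So there is a random price $k$, independent of $\mu$ given $s$, with $\Pr[k\ge z]=\tau(z)$. Define
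\[
Q(r)=\E_k\bigl[(\sigma-\lambda k)^+\,\ind{rk\ge1}\bigr].
\]
Then $Q\ge0$ and $\E[Q(r)\mid s]\le\Pi_s(\sigma)$. We claim that
\begin{equation}\label{eq:pointwise}
W\le Q(r)+\lambda\epsilon+d_r\,\xi,
\end{equation}
where $d_0=\sigma$ and $d_r=(\lambda+\sigma/\epsilon)/r$ for $r>0$.

We may assume that $Y\le\bar k$. The agent maximizes $\av{\mu(c)-g}{\zeta}$, and he can guarantee himself $0$. By \eqref{eq:almostlinear} and $\mu(c)\ge rc$,
\[
rY+\xi-X\ge rY'-X'\qquad\text{for all }(X',Y')\in\mathcal M .
\]
If $r=0$, this gives $X\le\xi$, and \eqref{eq:pointwise} follows. Otherwise, with $\kappa=1/r$, it gives
\begin{equation}\label{eq:ic}
Y-\kappa X\ge V(\kappa)-\kappa\xi .
\end{equation}
Consequently,
\begin{equation}\label{eq:profit}
W\le(\sigma-\lambda\kappa)\min\{1,X\}-\lambda V(\kappa)+\lambda\kappa\xi .
\end{equation}
This proves \eqref{eq:pointwise} if $\kappa>\bar k$, so let $\kappa\le\bar k$.

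If $\kappa>\epsilon$, then convexity, $(X,Y)\in\mathcal M$ and \eqref{eq:ic} imply
\[
-\epsilon V'_-(\kappa-\epsilon)\ge V(\kappa-\epsilon)-V(\kappa)\ge\epsilon X-\kappa\xi .
\]
Hence $\min\{1,X\}\le\tau(\kappa)+\kappa\xi/\epsilon$, and this is trivially true for $\kappa\le\epsilon$ as well. Moreover,
\[
\int_\kappa^{\bar k}\tau(z)\,dz\le\epsilon+\int_{\kappa+\epsilon}^\infty\tau(z)\,dz\le\epsilon+V(\kappa).
\]
Substituting both bounds into \eqref{eq:profit}, we get
\[
W\le(\sigma-\lambda\kappa)\tau(\kappa)-\lambda\int_\kappa^{\bar k}\tau(z)\,dz+\lambda\epsilon+d_r\xi .
\]
The first two terms together equal $\lambda\int_\kappa^{\bar k}\Pr[\kappa\le k<z]\,dz=Q(r)$. This proves \eqref{eq:pointwise}.

Since $W\le\sigma$, we may replace $d_r\xi$ by $\min\{\sigma,d_r\xi\}$ in \eqref{eq:pointwise}. The expectation of this term does not depend on the instance, policy or visit. By bounded convergence, it is below $\epsilon$ for large $A$.
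\end{proof}

Our hard instances, here and in the next section, have the following form.

\begin{definition}
A \emph{search instance} has one safe arm with constant reward $y_0$, and $n$ risky arms. Each risky arm has a constant reward, which is revealed by its first pull. These rewards are i.i.d., take finitely many values, and have mean $\bar v<(1-\beta)y_0$. The first pull of a risky arm is called \emph{fresh}, and $\chi_t$ is the indicator that pull $t$ is fresh.
\end{definition}

\begin{lemma}\label{lem:search}
In a search instance, let $f(S)$ be the maximum of $y_0$ and all revealed rewards. Every fresh pull has gap at least $f(S)-\bar v/(1-\beta)$.
\end{lemma}

\begin{proof}
A fresh pull has $m=\bar v$ and $\Delta f\le\bar v$, so $m+h_\beta\Delta f\le\bar v/(1-\beta)<f$. Every other pull has $\Delta f=0$ and $m\le f$, with equality for some arm. Thus $f$ solves the Bellman equation \eqref{eq:bellman} for $\beta$. On a finite state space the solution is unique, so $u_\beta=f$, and the bound follows.
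\end{proof}

\begin{theorem}\label{thm:upper}
If $\beta=\zeta$ or $r$ is constant, then $\alpha^*\le1-p^*\Gamma$.
\end{theorem}

\begin{proof}
Since $\alpha^*\le1$, we may assume that $\Gamma>0$. Fix $\sigma,\epsilon>0$, and take $A$ as in Lemma~\ref{lem:screen}. Set
\[
N=(1+\sigma)A/\Gamma,\qquad y_0=(1-\Gamma)N+A=N-\sigma A .
\]
Each risky arm is a \emph{diamond}, with reward $(1-\gamma)N/q$, with probability $q$. Otherwise, its reward is $0$. Then $\bar v/(1-\beta)=(1-\Gamma)N$. By Lemma~\ref{lem:search}, each fresh pull has gap at least $A$. So every visit satisfies $\av{\chi}{\zeta}\le\min\{1,X\}$.

Charge all rewards from a risky arm to its fresh pull. Discounted to the time of that pull, their expected total is at most $\bar v/(1-\gamma)=N$. Every other round is charged at most $y_0$. Hence $\av{m}{\gamma}\le y_0+\sigma A\av{\chi}{\gamma}$. By \eqref{eq:visits} and Lemma~\ref{lem:screen}, every policy satisfies
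\begin{align*}
\av{m-\lambda c}{\gamma}
&\le y_0+A\cdot\Avg\bigl[\sigma\min\{1,X\}-\lambda Y\bigr]\\
&\le N\Bigl(1-\Gamma\cdot\frac{\sigma-\Pi(\sigma)-(\lambda+1)\epsilon}{1+\sigma}\Bigr).
\end{align*}

For the benchmark, make fresh pulls until a diamond appears, and then stay with it. This shows that
\begin{equation}\label{eq:optdiamond}
u_\gamma(S_0)\ge(1-\gamma)N\sum_{t<n}\gamma^t(1-q)^t ,
\end{equation}
which tends to $N$ as $q\to0$ and $n\to\infty$. Letting $\epsilon\to0$, we obtain $\alpha^*\le1-\Gamma\frac{\sigma-\Pi(\sigma)}{1+\sigma}$ for every $\sigma>0$. Lemma~\ref{lem:dual} completes the proof.
\end{proof}

Together with Theorems~\ref{thm:lower} and~\ref{thm:lowersingle}, this proves Theorems~\ref{thm:main} and~\ref{thm:single}.

\section{Heterogeneity Combined with Impatience}\label{sec:both}

We now prove the second part of Theorem~\ref{thm:general}. The instance makes two kinds of agents face different safe arms. An agent who ignores money stays with a nearly worthless arm. An agent who is paid to explore soon finds a good arm, and this makes further exploration expensive.

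\begin{proof}[Proof of the second part of Theorem~\ref{thm:general}]
Here $\beta=\gamma'$ and $\zeta=\gamma$. Let $\ell=p/(1-p)$. The function $\mu$ is linear, with $r=0$ with probability $p$ and $r=\lambda/\ell$ otherwise. For every signaling scheme, $\Pi(\sigma)=(1-p)(\sigma-\ell)^+$, so Lemma~\ref{lem:dual} gives $p^*=p$.

Let $y=1-p$ and $w=\sqrt{1-\gamma}$. A risky arm has reward $(1-\gamma)/q$ with probability $q$ (a diamond), reward $y$ with probability $w$, and reward $0$ otherwise. Thus $\bar v=1-\gamma+wy\le2w$. The safe arm has reward $y_0=2\bar v/(1-\beta)=O(w)$, which is below $y$ once $\gamma$ is close to $1$. All implied constants depend only on $p$ and $\gamma'$. The bound \eqref{eq:optdiamond} holds with $N=1$.

Consider any policy. If $r=0$, then $\av{g}{\gamma}=0$ by Lemma~\ref{lem:gap}(b). Fresh pulls have positive gap, so none is made, and $\av{m-\lambda c}{\gamma}\le y_0$.

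If $r=\lambda/\ell$, then Lemma~\ref{lem:gap}(b) gives $\lambda\av{c}{\gamma}\ge\ell\av{g}{\gamma}$. Charge all rewards from a diamond to its fresh pull, and all other rewards to the round in which they occur. A fresh pull is charged at most $1+wy$ in expectation, and any other pull at most $y$. Since $1-y=\ell y$,
\[
\av{m-\lambda c}{\gamma}\le y+w+\ell\,\av{\chi\cdot(y-g)}{\gamma}.
\]
The expected number of fresh pulls up to and including the first one that reveals $y$ is at most $1/w$. These pulls contribute at most $(1-\gamma)/w=w$ to the last bracket. By Lemma~\ref{lem:search}, all later fresh pulls have $y-g\le y_0/2$. Hence $\av{m-\lambda c}{\gamma}\le y+O(w)$.

Averaging over $r$, and letting $q\to0$ and $n\to\infty$, we obtain $\alpha^*\le(1-p)^2+O(\sqrt{1-\gamma})$. The first part of the theorem gives $\alpha^*\ge(1-p)^2$.
\end{proof}

By Theorem~\ref{thm:single}, a one-point prior with the same $p^*$ has $\alpha^*\to1-p$. So in the general model, $\alpha^*$ is not determined by $p^*$, $\delta$ and the two discount factors.

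\section{Budgeted version}\label{sec:budget}

As in \cite{FKKK,HKQ}, we derive the budgeted result from the Lagrangian one.

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
A policy within the budget satisfies $R\le(R-\lambda C)+\lambda b\cdot\opt_\gamma$. Applying Theorem~\ref{thm:upper} for each $\lambda$ gives the upper bound.

For the lower bound, fix an instance. For $b'\ge0$, let $\psi(b')$ be the supremum of $R/\opt_\gamma$ over policies with $C\le b'\cdot\opt_\gamma$. The principal can randomize publicly between policies at the start, so $\psi$ is concave. It is also bounded and nondecreasing, and therefore has a supergradient $\lambda_0\ge0$ at $b>0$. For $\lambda>\lambda_0$, every policy then satisfies $(R-\lambda C)/\opt_\gamma\le\psi(b)-\lambda_0b$. By Theorem~\ref{thm:main} or~\ref{thm:single},
\[
\psi(b)\ge\bigl(1-p^*(\lambda)\Gamma+\lambda b\bigr)-(\lambda-\lambda_0)b .
\]
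Letting $\lambda\downarrow\lambda_0$ proves the lower bound.

For a common ratio $r>0$, put $\ell=\lambda/r$. The expression to minimize is $1-\Gamma\ell/(1+\ell)+\ell rb$. Its minimum over $\ell\ge0$ is at $1+\ell=\max\{1,\sqrt{\Gamma/(rb)}\}$, which gives the stated value. For $r=0$, we have $p^*=1$, and the infimum is $1-\Gamma$.
\end{proof}

\section{Conclusions}

The worst-case loss from delegating exploration is the product $p^*\Gamma$, for every prior and signaling scheme, when agents pull once or share the principal's discount factor. The same is true for agents who are less patient than the principal and have a common conversion ratio. In these cases, one price per agent is as good in the worst case as any dynamic contract.

For agents who are heterogeneous, returning and impatient, we found the best coefficient of $\Gamma$ that depends only on $p^*$. We did not determine $\alpha^*$ for each individual prior. Other open directions are visit lengths that are not geometric, and agents whose visits are interleaved, so that they can free-ride on each other's exploration.

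\appendix
\section{Missing Proofs}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:info}]
Let $Hf=\max_j\bigl((1-\theta)m_j+\theta P_jf\bigr)$. Then $u_\theta$ is the increasing limit of the iterates of $H$ applied to the zero function. By independence of the arms, $P_iP_j=P_jP_i$. If $P_if\ge f$, it follows that
\[
P_iHf\ge\max_j\bigl((1-\theta)P_im_j+\theta P_iP_jf\bigr)=\max_j\bigl((1-\theta)m_j+\theta P_jP_if\bigr)\ge Hf .
\]
Induction and monotone convergence give $P_iu_\theta\ge u_\theta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dual}]
Let $\hat p\in[0,1]$ be the supremum in the statement. Every price rule satisfies $\sigma x-\lambda K\le\Pi(\sigma)$. If also $\lambda K\le1-x$, then $\sigma-\Pi(\sigma)\le(1+\sigma)(1-x)$, and so $1-x\ge\hat p$. It remains to construct a rule with $x=1-\hat p$ and $\lambda K\le\hat p$.

The function $G_s$ is nondecreasing and right-continuous, hence upper semicontinuous. So the maximum defining $\Pi_s(\sigma)$ is attained, and there is a largest maximizer $k_s(\sigma)$. It is measurable in $s$, since right-continuity lets us compute maxima over intervals from countably many prices. It is nondecreasing in $\sigma$, because raising $\sigma$ adds a positive multiple of the nondecreasing function $G_s$ to the objective.

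Let $x(\sigma)$ and $K(\sigma)$ be the acceptance probability and cost of the rule $s\mapsto k_s(\sigma)$. Both are nondecreasing in $\sigma$ and vanish at $\sigma=0$. Since $\Pi(\sigma)=\sigma x(\sigma)-\lambda K(\sigma)$, the definition of $\hat p$ gives
\begin{equation}\label{eq:support}
0\le\lambda K(\sigma)\le\hat p+\sigma\bigl(x(\sigma)-(1-\hat p)\bigr).
\end{equation}

We can take limits of these rules. Let $(\sigma_j)$ be a monotone sequence with $K(\sigma_j)$ bounded. Let $k_s=\lim k_s(\sigma_j)$ and $x_s=\lim G_s(k_s(\sigma_j))$. With the convention $\infty\cdot0=0$, Fatou's lemma gives $\E[k_sx_s]\le\lim K(\sigma_j)$. So for almost every $s$ with $x_s>0$, the price $k_s$ is finite, and $x_s\le G_s(k_s)$ by upper semicontinuity. For these signals, the \emph{limit rule} offers $k_s$ with probability $x_s/G_s(k_s)$. In all other cases it offers $0$. Its acceptance probability is $\lim x(\sigma_j)$, and its cost is at most $\lim K(\sigma_j)$.

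Let $\sigma^*=\sup\{\sigma\ge0:x(\sigma)\le1-\hat p\}$. If $\sigma^*=\infty$, then \eqref{eq:support} shows that $\lambda K(\sigma)\le\hat p$ for all $\sigma$, and that $x(\sigma)\to1-\hat p$. The limit rule for $\sigma_j\to\infty$ is as required.

If $\sigma^*<\infty$, take the limit rules for $\sigma_j\uparrow\sigma^*$ and for $\sigma_j\downarrow\sigma^*$. When $\sigma^*=0$, use the zero rule in place of the former. Both rules satisfy \eqref{eq:support} with $\sigma=\sigma^*$. Their acceptance probabilities are at most and at least $1-\hat p$, respectively. A suitable mixture of the two therefore has $x=1-\hat p$ and $\lambda K\le\hat p$.
\end{proof}

\end{document}
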